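\documentclass[11pt]{article}
\usepackage[a4paper,hmargin=1.0in,vmargin=1.0in]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\bbZ}{\mathbb{Z}}

\begin{document}

\title{The Continuous-Time Joint Replenishment Problem: \\
$\eps$-Optimal Policies via Dirichlet Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Segev's theorem that the continuous-time joint replenishment problem admits an efficient polynomial-time approximation scheme. Our algorithm tries all small sets of fractions with bounded denominators and keeps the best one. Its analysis rests on the observation that rounding order times to a grid cannot increase their number. Dirichlet's pigeonhole argument supplies a grid on which the rounded orders stay evenly spaced for a long time, and this observation then replaces the entire mechanism of pairwise alignment.
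\end{abstract}

\section{Introduction}

The joint replenishment problem is among the oldest models of coordination in inventory theory. Several commodities face steady demands, and each has a preferred ordering frequency. Since a shared fee is paid whenever anything is ordered, it may be worth departing from these frequencies so that orders coincide. For about four decades, the best guarantee for this trade-off was roughly $1.02$, until \citet{Segev25a} showed that optimal periodic policies can be approximated to any accuracy. The purpose of this paper is to derive his theorem by a much shorter route. We first fix the model and the notation.

\subsection{Model formulation} \label{subsec:model}

\paragraph{The Economic Order Quantity (EOQ) model.} Commodity $i \in [n]$ has an ordering cost $K_i \geq 0$ and a holding coefficient $H_i > 0$. When ordered at times $0, x, 2x, \ldots$, its average cost per time unit is
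\[ C_i(x) ~=~ \frac{K_i}{x} + H_i x \ . \]
This function decreases up to $t_i = \sqrt{K_i/H_i}$, increases afterwards, and is bounded below by $2\sqrt{K_i H_i}$. By comparing term by term, we also see that
\begin{equation} \label{eqn:stable}
C_i(x) ~\leq~ (1+\delta) \cdot C_i(y) \qquad \text{whenever } \max\{ x/y, \, y/x \} \leq 1+\delta \ .
\end{equation}

\paragraph{The joint replenishment problem.} For a finite set $S$ of positive reals, the \emph{order times} of $S$ are the points $ks$, with $s \in S$ and $k \in \bbZ_{\geq 0}$. Let $N(S,\Delta)$ count the distinct order times in $[0,\Delta)$, and let $d(S) = \lim_{\Delta \to \infty} N(S,\Delta)/\Delta$ be their density. A policy is a vector $T = (T_1, \ldots, T_n)$ of positive ordering intervals, and we write $d(T)$ for the density associated with the set of its entries. Given a joint ordering cost $K_0 > 0$, the goal is to minimize
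\[ F(T) ~=~ K_0 \cdot d(T) + \sum_{i \in [n]} C_i(T_i) \ . \]
We denote the infimum of $F$ by $\opt$. (If $K_0 = 0$, the problem splits into $n$ separate EOQ models.)

\paragraph{The ordering density.} The next lemma shows that $d(S)$ exists and can be read off a finite window, up to a small error. It is plain inclusion-exclusion, as in \citet{Segev25a}, and is proved in Section~\ref{subsec:proof_window}. Here, $M_A$ is the least positive common multiple of the numbers in $A$, or $\infty$ if they have none.

\begin{lemma} \label{lem:window}
$d(S) = \sum_{\emptyset \neq A \subseteq S} (-1)^{|A|+1} / M_A$, and $| N(S,\Delta) - \Delta \cdot d(S) | \leq 2^{|S|}$ for every $\Delta > 0$.
\end{lemma}

\subsection{Known results and open questions}

\paragraph{Power-of-$2$ policies and intractability.} The classical approach, developed by \citet{Roundy85, Roundy86} and \citet{JacksonMM85} among others, rounds the solution of a convex relaxation to power-of-$2$ multiples of a common base. With the best base, it loses a factor of at most $\frac{1}{\sqrt{2} \ln 2} \approx 1.02$. On the negative side, \citet{SchulzT11} linked exact optimization to integer factorization. Strong NP-hardness was proved by \citet{CohenHillelY18} for a fixed base, and by \citet{TuisovY20} for the model studied here.

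\paragraph{Pairwise alignment.} The approximation scheme of \citet{Segev25a} reduces an optimal policy to a few representative intervals, guesses which pairs of them have a small common multiple, and reconstructs intervals with the same relations. This method is developed further in \citet{Segev25b}. According to the summary in \citet{Segev25c}, on which we rely for the second paper, the two papers together reach a running time of $2^{\tilde{O}(1/\eps)} \cdot n^{O(1)}$. \citet{Segev25c} itself treats non-periodic policies, by discretizing a finite window.

The obstacle that alignment overcomes is the discontinuity of $d$. For instance, $d(\{2,3\}) = \frac{2}{3}$, but an arbitrarily small irrational perturbation of $3$ raises the density to about $\frac{5}{6}$. Careless rounding is therefore costly, which leads to the following question:
\begin{quote}
{\em Is there a way of rounding the intervals that retains their coincidences, without ever identifying what these coincidences are?}
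\end{quote}

\subsection{Main results}

We answer this question positively, and obtain a new proof of the main theorem of \citet{Segev25a}.

\begin{theorem} \label{thm:main}
For every $\eps \in (0,\frac{1}{2})$, a policy of cost at most $(1+\eps) \cdot \opt$ can be computed in $2^{\tilde{O}(1/\eps^3)} \cdot n$ time.
\end{theorem}

Time is measured in arithmetic operations, including square roots and integer parts. On rational input, every step can be carried out exactly, and the bit complexity is $2^{\tilde{O}(1/\eps^3)}$ times a polynomial in the input length.

\paragraph{Comparison to pairwise alignment.} The original proof (in its arXiv version) guesses an alignment graph along with multipliers for its edges, and solves a linear system on each component. It then perturbs the components to prevent accidental alignments, and separately bounds the inclusion-exclusion terms within and across components. All of these steps are replaced by Lemma~\ref{lem:rounding}, in which we only compare the size of a finite set to the size of its image. Moreover, a suitable choice of units removes the two parametric regimes, the power-of-$2$ subroutine, and the search for the shortest interval. Our list of candidates then depends on $\eps$ alone, and each of them is evaluated exactly.

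\paragraph{Borrowed ideas.} Keeping one representative per geometric class, while rounding long intervals to multiples of a short one, is Segev's idea; Lemma~\ref{lem:few} is a variant of this reduction. The use of simultaneous Diophantine approximation to shorten numbers while preserving their small integer relations is familiar from \citet{FrankT87}. To our knowledge, its use for controlling the joint ordering cost is new. No outside result is needed in our proof.

\paragraph{Outline.} Section~\ref{sec:algorithm} presents the algorithm and Section~\ref{sec:analysis} analyzes it, with three short auxiliary proofs collected in Section~\ref{sec:proofs}. Section~\ref{sec:conclusions}, which is not needed for Theorem~\ref{thm:main}, shows that the same algorithm with smaller parameters runs in $2^{\tilde{O}(1/\eps)} \cdot n$ time.

\section{Algorithmic Overview: Enumerating Fractions} \label{sec:algorithm}

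We first select convenient units, then explain how a set of intervals induces a policy, and finally list the sets to be tried.

\subsection{Choosing the units}

Measuring time in units of $\tau$ and money in units of $K_0$ turns the parameters $K_0$, $K_i$, $H_i$ into $1$, $K_i/K_0$, $\tau^2 H_i / K_0$, and does not affect approximation ratios. We take $\tau = \frac{1}{2} \sqrt{K_0 / \sum_i H_i}$, rounded down to a power of $2$ if rational data are to be maintained. From now on, we may thus assume that
\[ K_0 ~=~ 1 \qquad \text{and} \qquad \frac{1}{16} ~\leq~ \sum_{i \in [n]} H_i ~\leq~ \frac{1}{4} \ . \]
In these units, neither costs nor useful intervals can be small, as we verify in Section~\ref{subsec:proof_units}.

\begin{lemma} \label{lem:units}
Every policy costs at least $\frac{1}{2}$. Moreover, $\opt$ is the infimum of $F$ over the policies whose intervals are all at least $1$.
\end{lemma}

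\subsection{The final policy} \label{subsec:policy}

For a finite non-empty set $S$ of positive reals, let $T^S$ be the policy in which each commodity uses its cheapest multiple of an element of $S$. Every order of this policy falls on an order time of $S$, and therefore
\[ F(T^S) ~\leq~ G(S) ~:=~ d(S) + \sum_{i \in [n]} \, \min_{s \in S, \, k \in \bbZ_{\geq 1}} C_i(ks) \ . \]

\paragraph{The algorithm.} Set
\[ m ~=~ \lceil 7/\eps \rceil \ , \qquad \delta ~=~ 1/m \ , \qquad L ~=~ 2m \lceil \log_2 m \rceil + 2 \ , \qquad Q ~=~ m \cdot 2^{L+2} \ . \]
A \emph{candidate} is a non-empty set of at most $L$ fractions in $[1,m^2]$, each with a denominator of at most $Q^L$. We compute $G(S)$ for every candidate $S$, and return $T^S$ for a candidate that minimizes $G$.

\paragraph{Running time.} There are at most $m^2 Q^{2L}$ such fractions, and hence at most $(m^2 Q^{2L})^L = 2^{O(L^3)}$ candidates. For each of them, Lemma~\ref{lem:window} expresses $d(S)$ as a sum of fewer than $2^L$ terms, where $M_A$ is the least common multiple of the numerators divided by the greatest common divisor of the denominators, in lowest terms. For each $i$ and $s$, a best $k \geq 1$ is found among $\lfloor t_i/s \rfloor$ and $\lfloor t_i/s \rfloor + 1$. (The number $\lfloor t_i/s \rfloor$ is the integer square root of $\lfloor K_i / (H_i s^2) \rfloor$.) Since $L = O(\frac{1}{\eps} \log \frac{1}{\eps})$, the total time is $2^{O(L^3)} \cdot n = 2^{\tilde{O}(1/\eps^3)} \cdot n$.

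\section{Analysis} \label{sec:analysis}

We turn a policy into a candidate in two steps. The first reduces the number of intervals, and the second makes them fractions. Each step loses a factor of $1+\delta$ and an additive term of $\delta$.

\subsection{Cost analysis: Keeping few intervals}

\begin{lemma} \label{lem:few}
For every policy $T$ whose intervals are all at least $1$, there is a non-empty set $S \subseteq [1,m^2]$ with $|S| \leq L$ and $G(S) \leq (1+\delta) \cdot F(T) + \delta$.
\end{lemma}
\begin{proof}
Group the intervals $T_i \leq m^2$ by the value of $\lfloor \log_{1+\delta} T_i \rfloor$. Since $(1+\delta)^m \geq 2$, there are at most $2m \log_2 m + 1 \leq L-1$ groups. Let $S$ consist of one interval from each group, together with the number $m$. Every order time of $S$ is an order time of $T$ or a multiple of $m$, so $d(S) \leq d(T) + \delta$.

If $T_i \leq m^2$, the chosen member of its group is within factor $1+\delta$ of $T_i$. If $T_i > m^2$, the same is true of $\lceil T_i/m \rceil \cdot m$. By~\eqref{eqn:stable}, commodity $i$ contributes at most $(1+\delta) \cdot C_i(T_i)$ to $G(S)$ in both cases.
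\end{proof}

\subsection{Cost analysis: Rounding to a grid}

The grid comes from Dirichlet's approximation theorem, whose pigeonhole proof is recalled in Section~\ref{subsec:proof_dirichlet}.

\begin{lemma}[Dirichlet] \label{lem:dirichlet}
For every set $S$ of at most $L$ reals, there is an integer $1 \leq q \leq Q^L$ such that each $s \in S$ has a point $s' \in \frac{1}{q} \bbZ$ with $|s - s'| < \frac{1}{qQ}$.
\end{lemma}

\begin{lemma} \label{lem:rounding}
For every non-empty set $S \subseteq [1,m^2]$ with $|S| \leq L$, there is a candidate $S'$ with $G(S') \leq (1+\delta) \cdot G(S) + \delta$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:dirichlet}, and let $S' = \{ s' : s \in S \}$. Since $1$ and $m^2$ belong to the grid $\frac{1}{q}\bbZ$ and $|s-s'| < \frac{1}{q}$, each $s'$ lies in $[1,m^2]$. Hence, $S'$ is a candidate. As $s, s' \geq 1$ and $|s-s'| < \delta$, inequality~\eqref{eqn:stable} gives $C_i(ks') \leq (1+\delta) \cdot C_i(ks)$ for all $i$ and $k \geq 1$. It remains to prove that $d(S') \leq d(S) + \delta$.

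Let $\rho$ map each real number to its nearest grid point, with ties broken downwards, and let $W = Q/2$. For an integer $0 \leq k \leq W$, the grid point $ks'$ is at distance less than $\frac{1}{2q}$ from $ks$, so that
\begin{equation} \label{eqn:linear}
\rho(ks) ~=~ ks' \qquad \text{for all } s \in S \text{ and } 0 \leq k \leq W \ .
\end{equation}
Now consider an order time $ks' \in [0,W)$ of $S'$. Since $s' \geq 1$, we have $k < W$, and thus $ks' = \rho(ks)$. In addition, $ks < W$, because $\rho$ is monotone and fixes the integer $W$. Therefore, each order time of $S'$ in $[0,W)$ is the image under $\rho$ of an order time of $S$ in $[0,W)$, implying that $N(S',W) \leq N(S,W)$. Two applications of Lemma~\ref{lem:window} now give
\[ d(S') ~\leq~ \frac{N(S',W) + 2^L}{W} ~\leq~ \frac{N(S,W) + 2^L}{W} ~\leq~ d(S) + \frac{2^{L+1}}{W} ~=~ d(S) + \delta \ . \qedhere \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}} \label{subsec:proof_main}

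Let $\hat{T}$ be the policy we return, and let $T$ be any policy whose intervals are all at least $1$. Lemmas~\ref{lem:few} and~\ref{lem:rounding} provide a candidate $S'$ for which
\[ F(\hat{T}) ~\leq~ G(S') ~\leq~ (1+\delta)^2 \cdot F(T) + 2\delta + \delta^2 ~\leq~ (1 + 6\delta + 3\delta^2) \cdot F(T) ~\leq~ (1+\eps) \cdot F(T) \ . \]
The third inequality uses $F(T) \geq \frac{1}{2}$, and the last one uses $\delta \leq \eps/7$. Taking the infimum over $T$, we obtain $F(\hat{T}) \leq (1+\eps) \cdot \opt$ by Lemma~\ref{lem:units}. The running time was bounded in Section~\ref{subsec:policy}. \qed

\section{Additional Proofs} \label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:window}} \label{subsec:proof_window}

For a non-empty $A \subseteq S$, the common multiples of $A$ form a subgroup of a cyclic group, namely $M_A \bbZ$, or $\{0\}$ when $M_A = \infty$. In either case, the number of them in $[0,\Delta)$ is within $1$ of $\Delta / M_A$. By inclusion-exclusion, $N(S,\Delta)$ is within $2^{|S|}$ of $\Delta \cdot \sum_{\emptyset \neq A \subseteq S} (-1)^{|A|+1}/M_A$, and both claims follow. \qed

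\subsection{Proof of Lemma~\ref{lem:units}} \label{subsec:proof_units}

A policy with shortest interval $x$ has density at least $\frac{1}{x}$, so it costs at least $\frac{1}{x} + \frac{x}{16} \geq \frac{1}{2}$. If $x < 1$, it also costs more than $1 + c$, where $c = \sum_i 2\sqrt{K_i H_i}$. Such a policy is beaten by taking each $T_i$ to be the even integer in $(t_i, t_i+2]$. Indeed, this choice has $d(T) \leq \frac{1}{2}$ and $C_i(T_i) \leq 2\sqrt{K_i H_i} + 2H_i$, for a total cost of at most $\frac{1}{2} + c + 2\sum_i H_i \leq 1 + c$. \qed

\subsection{Proof of Lemma~\ref{lem:dirichlet}} \label{subsec:proof_dirichlet}

Cut $[0,1)^{S}$ into at most $Q^L$ half-open cubes of side $\frac{1}{Q}$. Among the $Q^L+1$ points $(js \bmod 1)_{s \in S}$, for $j = 0, \ldots, Q^L$, two lie in the same cube, say those of $j_1 < j_2$. With $q = j_2 - j_1$, each $qs$ is at distance less than $\frac{1}{Q}$ from an integer $p_s$, and we take $s' = p_s/q$. \qed

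\section{Concluding Remarks} \label{sec:conclusions}

We chose the parameters $L$ and $Q$ to keep the proof short. Below, we show that Lemmas~\ref{lem:few} and~\ref{lem:rounding} remain true with
\[ L ~=~ 4 \lceil \sqrt{m} \rceil \cdot \lceil \log_2 m \rceil + 3 \qquad \text{and} \qquad Q ~=~ 2mL^2 \ . \]
The algorithm and Section~\ref{subsec:proof_main} are unchanged, while the running time drops to $Q^{O(L^2)} \cdot n = 2^{\tilde{O}(1/\eps)} \cdot n$. This matches the best dependence on $\eps$ that we know of.

\paragraph{Fewer intervals.} In Lemma~\ref{lem:few}, group the intervals $T_i \leq m^2$ by powers of $1+\eta$, where $\eta = 1/\lceil \sqrt{m} \rceil$. Keep both the smallest member $x$ and the largest member $y$ of each group. Together with $m$, these are at most $L$ numbers. Consider an interval $T_i$ in such a group. If $t_i \leq x$, then $C_i(x) \leq C_i(T_i)$, and if $t_i \geq y$, then $C_i(y) \leq C_i(T_i)$. Otherwise, $\theta = y/t_i$ lies in $(1, 1+\eta)$, and the textbook EOQ sensitivity formula gives
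\[ C_i(y) ~=~ \left( 1 + \frac{(\theta-1)^2}{2\theta} \right) \cdot C_i(t_i) ~\leq~ (1+\delta) \cdot C_i(T_i) \ . \]
The rest of the proof is as before.

\paragraph{A coarser grid.} In Lemma~\ref{lem:rounding}, everything up to and including~\eqref{eqn:linear} remains valid, and it suffices to show that $d(S') \leq (1+\delta) \cdot d(S) + \delta$. In place of the window, we use Segev's observation that pairs with a large least common multiple rarely coincide.

For $s \in S$, let $B_s$ be the set of integers $k \geq 1$ for which $ks$ is not a multiple of any $r \in S$ with $r > s$. Similarly, let $B'_s$ be the set of $k \geq 1$ for which $ks'$ is not a multiple of $r'$ for any $r \in S$ with $r > s$. These sets are periodic, and we denote their densities by $\mu_s$ and $\mu'_s$. Charging each order time to the largest element of $S$ that accounts for it, we get $d(S) = \sum_{s \in S} \mu_s / s$ and $d(S') = \sum_{s \in S} \mu'_s / s'$.

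Suppose that $k \in B'_s \setminus B_s$, so that $ks$ is a multiple of some $r \in S$ with $r > s$. Writing $r/s = b/a$ in lowest terms, we have $a < b$, $bs = ar$, and $b \mid k$. If $b \leq Q/2$, then~\eqref{eqn:linear} yields $bs' = \rho(bs) = \rho(ar) = ar'$, which contradicts $k \in B'_s$. Hence, $B'_s \setminus B_s$ is covered by the multiples of at most $L$ integers, all exceeding $Q/2$, and so $\mu'_s \leq \mu_s + 2L/Q$. Since $s' \geq 1$ and $s/s' \leq 1+\delta$, summing over $s$ gives
\[ d(S') ~\leq~ (1+\delta) \cdot d(S) + \frac{2L^2}{Q} ~=~ (1+\delta) \cdot d(S) + \delta \ . \]

\paragraph{Other models?} The bound on $d(S')$ makes no use of the EOQ cost functions. It would be interesting to know whether the same rounding helps when order times are shared across several echelons, as in the one-warehouse multi-retailer problem.

\end{document}
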